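# The max-plus Minkowski theorem by choosing the least weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaubert and Katz proved that every point of a compact max-plus convex subset of $(\mathbb R\cup\{-\infty\})^n$ is a max-plus convex combination of at most $n+1$ extreme points. We give a direct proof of about ten lines. It needs no auxiliary cone and no lemma, only the fact that a continuous function on a nonempty compact set attains its minimum. One more case gives their theorem for unbounded closed sets, with the same bound.

## 1. Statements

We use multiplicative notation. The map $t\mapsto e^t$ identifies $(\mathbb R\cup\{-\infty\},\max,+)$ with $(\mathbb R_+,\max,\times)$, where $\mathbb R_+=[0,\infty)$. It carries the topology used in [3] to the usual one. This is therefore only a change of notation, in which a coordinate $-\infty$ becomes $0$.

Vectors are compared coordinatewise. We write $\vee$ for the coordinatewise maximum and put $|y|=y_1+\dots+y_n$.

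A *convex combination* of $y^1,\dots,y^p\in\mathbb R_+^n$ is a vector $\lambda_1y^1\vee\dots\vee\lambda_py^p$ with weights $\lambda_k\ge0$ satisfying $\max_k\lambda_k=1$. A set $A\subseteq\mathbb R_+^n$ is *convex* if it contains all convex combinations of any two of its points. A point $y\in A$ is *extreme* if, whenever $y=\alpha u\vee\beta v$ is a convex combination of $u,v\in A$, we have $y=u$ or $y=v$.

The main theorem is the following.

**Theorem 1** (Gaubert–Katz [3, Theorem 3.2]). *Every point of a compact convex set $A\subseteq\mathbb R_+^n$ is a convex combination of at most $n+1$ extreme points of $A$.*

A *cone* is a set closed under $\vee$ and under multiplication by nonnegative scalars. An element $r$ of a cone is an *extreme generator* if $r=s\vee s'$, with $s,s'$ in the cone, implies $r=s$ or $r=s'$. The *recession cone* of a nonempty closed convex set $A$ is

$$
R=\{r\in\mathbb R_+^n:\ a\vee tr\in A\ \text{ for all } a\in A,\ t\ge0\}.
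$$

**Theorem 2** (Gaubert–Katz [3, Theorem 3.3]). *Every point of a closed convex set $A\subseteq\mathbb R_+^n$ has the form $c\vee r^1\vee\dots\vee r^q$, where $c$ is a convex combination of $p$ extreme points of $A$, the $r^h$ are extreme generators of $R$, and $p+q\le n+1$.*

## 2. Earlier proofs, and what is new

Helbig [4] proved that a compact convex set is the *closure* of the convex hull of its extreme points. Gaubert and Katz [3] removed the closure. Their proof of Theorem 1 is the simplest earlier one that I know. It has four steps.

1. The set $C_A=\{(\lambda y,\lambda):y\in A,\ \lambda\ge0\}$ is a cone (Lemma 2.12).
2. This cone is closed (Corollary 2.15, derived from Lemma 2.13 and Proposition 2.14).
3. Every element $x$ of a closed cone is a maximum of extreme generators, one for each coordinate $i$. One takes a minimal $u$ in the cone with $u\le x$ and $u_i=x_i$ (Theorem 3.1).
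4. After rescaling, the nonzero extreme generators of $C_A$ correspond to the extreme points of $A$ (Proposition 2.18 and Corollary 2.19).

For Theorem 2 they also use a description of the closure of $C_A$ and of its extreme generators (Proposition 2.14, Lemmas 2.16 and 2.17).

Butkovič, Schneider and Sergeev [1] gave another proof of step 3, through a characterization of extreme generators as minimal elements after scaling. They treat only cones. Poncet [6] proved a Minkowski-type theorem for semilattices of finite breadth. He relates semilattices to max-plus convex sets through the part of $C_A$ with $\lambda\le1$.

**What is new here is the proof, not the theorems.** We minimize over pairs consisting of a weight and a point of $A$, and we minimize *the weight first*. Extremality in $A$ then follows directly from its definition. Steps 1, 2 and 4 are no longer needed, and the whole proof of Theorem 1 is about as long as step 3 alone.

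Two ideas are inherited. Choosing one term for each coordinate comes from the max-plus Carathéodory theorem [2, 4]; see also [5]. Obtaining extremality from minimality comes from [1, 3, 4]. The proof below adapts the argument of step 3 so that it applies to $A$ itself. I claim no improvement of step 3 as a statement about cones.

## 3. Proof of Theorem 1

For every $y\in A$, write $y_0=1$. With this convention, an equation $x=\bigvee_k\lambda_ky^k$ between points of $A$ includes the condition $\max_k\lambda_k=1$ as its coordinate $0$.

Let $x\in A$, and fix $i\in\{0,\dots,n\}$ with $x_i>0$. The set

$$
P_i=\{(\lambda,y)\in[0,1]\times A:\ \lambda y\le x,\ \ \lambda y_i=x_i\}
$$

is compact and contains $(1,x)$. **Choose $(\lambda,y)\in P_i$ with $\lambda$ least and, subject to this, with $|y|$ least.** Since $x_i>0$, we have $\lambda>0$.

We claim that $y$ is extreme. Let $y=\alpha u\vee\beta v$ be a convex combination of $u,v\in A$. One of the two terms attains coordinate $i$, say $\alpha u_i=y_i$. Since also $\alpha u\le y$, we have

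$$
(\lambda\alpha,\,u)\in P_i .
$$

As $\lambda$ is least, $\alpha=1$. Hence $u\le y$, and as $|y|$ is least, $u=y$.

This gives at most $n+1$ terms $\lambda y$ with $y$ extreme, one for each nonzero coordinate of $x$. Each term is at most $x$ and agrees with $x$ in its own coordinate. Their maximum is therefore $x$, including in coordinate $0$. ∎

## 4. Unbounded sets

Let $A$ be nonempty, closed and convex. The set $R$ is closed because $A$ is closed. It is a cone because it is stable under scaling and $a\vee t(r\vee s)=(a\vee tr)\vee ts$. We need one observation:

$$
y^m\in A,\quad 0\le\lambda_m\to0,\quad \lambda_my^m\to r
\qquad\Longrightarrow\qquad r\in R. \tag{$*$}
$$

Indeed, let $a\in A$ and $t\ge0$. For large $m$ we have $t\lambda_m\le1$, so $a\vee t\lambda_my^m\in A$. Passing to the limit gives $a\vee tr\in A$.

In [3], recession is tested at a single base point $a\in A$. That definition agrees with ours: if $a\vee tr\in A$ for all $t\ge0$, apply $(*)$ with $y^m=a\vee mr$ and $\lambda_m=1/m$.

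**Proof of Theorem 2.** Let $x\in A$, fix $i\in\{0,\dots,n\}$ with $x_i>0$, and define $P_i$ as before. It is closed and nonempty. Let $\mu$ be the infimum of $\lambda$ over $P_i$.

*Case $\mu>0$.* Every $(\lambda,y)\in P_i$ satisfies $y\le x/\mu$, so $P_i$ is compact. The choice made in Section 3 gives $(\lambda,y)\in P_i$ with $y$ extreme. This case always occurs for $i=0$, where $\lambda=1$.

*Case $\mu=0$.* Take $(\lambda_m,y^m)\in P_i$ with $\lambda_m\to0$. The vectors $\lambda_my^m$ lie between $0$ and $x$, so a subsequence converges. By $(*)$, its limit belongs to the compact set

$$
Q_i=\{r\in R:\ r\le x,\ r_i=x_i\},
$$

where only coordinates $1,\dots,n$ are involved. Choose $r\in Q_i$ with $|r|$ least. If $r=s\vee s'$ with $s,s'\in R$, then, say, $s_i=r_i$. Thus $s\in Q_i$ and $s\le r$, which forces $s=r$. So $r$ is an extreme generator of $R$.

In either case we obtain one term, $\lambda y$ or $r$, that is at most $x$ and agrees with $x$ in coordinate $i$. There are at most $n+1$ terms, and their maximum is $x$. The terms $\lambda y$ form a convex combination, because all weights are at most $1$ and the weight for $i=0$ equals $1$. ∎

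Conversely, $A$ contains every finite convex combination of its points: start with a term of weight $1$ and adjoin the others one at a time. It also contains $a\vee r$ for all $a\in A$ and $r\in R$. Writing $\operatorname{co}(\operatorname{ext}A)$ for the set of convex combinations of extreme points, we obtain

$$
A=\{c\vee r:\ c\in\operatorname{co}(\operatorname{ext}A),\ r\in R\},
$$

and $A=\operatorname{co}(\operatorname{ext}A)$ when $A$ is compact.

The minimization over $Q_i$ is Gaubert and Katz's argument for cones. If $R$ is replaced by any closed cone $C$ containing $x$, then $x\in Q_i$ for $i=1,\dots,n$. The same lines then express $x$ as a maximum of at most $n$ extreme generators of $C$, which is [3, Theorem 3.1]. All three representation theorems of [3] have thus been proved here.

## 5. Two remarks

**Why the weight comes first.** Take $A=[1,3]\subseteq\mathbb R_+$ and $x=2$. Then $P_1=\{(2/y,y):2\le y\le3\}$. The least weight selects the extreme point $3$, whereas minimizing $y$ first would select the non-extreme point $2$. On $P_0=\{1\}\times[1,2]$ the weight is constant, and the second minimization selects the extreme point $1$. The resulting representation is $2=1\vee\frac23\cdot3$.

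**The omitted steps are not used implicitly.** Step 1 of the earlier proof requires $A$ to be convex, but Section 3 never uses convexity. Its argument also applies unchanged to combinations of more than two points. It therefore proves the following for an arbitrary compact set $K\subseteq\mathbb R_+^n$: every point of $K$ is a convex combination of at most $n+1$ points $y\in K$, none of which is a convex combination of points of $K\setminus\{y\}$.
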